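\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Lop}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The Muskat problem with surface tension\\ and bounded measurable permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We construct strong solutions of the two-phase Muskat problem with surface tension, in two and three space dimensions, when the permeability is an arbitrary bounded, measurable, uniformly positive tensor. The interface may touch and cross the discontinuities of the medium. The viscosities and densities are arbitrary, and the initial graph may have any size in the scaling-critical space $B^{1+d/2}_{2,1}$, which contains all subcritical Sobolev spaces. The lifespan and the estimates depend on the medium only through its ellipticity constant. In the stable regime, small data give global solutions, which decay at the exponential rate of the linearized problem. We prove uniqueness when the permeability is Lipschitz in the vertical variable and merely measurable in the horizontal ones. Finally, we show that flows in rapidly oscillating media converge to the homogenized flow for as long as the latter exists. The proofs rest on an estimate of the Darcy dissipation in thin layers along the interface. To our knowledge, this is the first theory of strong solutions for the two-phase problem that needs no regularity of the permeability near the interface.

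\tableofcontents

\section{Introduction}

\subsection{The Muskat problem in a heterogeneous medium}

Let $d\in\{1,2\}$ and $\TT^d=(\RR/2\pi\mathbb Z)^d$. Two immiscible incompressible fluids fill the porous layer $\Omega=\TT^d\times(-b_-,b_+)$, whose points we write as $(x,y)$. They are separated by the graph of a function $h(x,t)$ and occupy
\[
\Omega_h^-=\{-b_-<y<h\},\qquad \Omega_h^+=\{h<y<b_+\}.
\]
The volume of each fluid is conserved, so we place the origin of $y$ at the mean height of the interface.

Let $\mu^\pm>0$, $\varrho^\pm$, $u^\pm$ and $p^\pm$ be the viscosities, densities, velocities and pressures. Let $K(x,y)$ be the permeability tensor, $\sigma>0$ the surface tension and $\mathfrak g$ the gravitational acceleration. The porosity is constant and normalized to one. We set
\[
P^\pm=\frac{p^\pm+\varrho^\pm\mathfrak g y}{\sigma},\qquad
A^\pm=\frac{\sigma K}{\mu^\pm},\qquad
\gamma=\frac{\mathfrak g(\varrho^--\varrho^+)}{\sigma}.
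\]
Darcy's law and the Young--Laplace law then give the system
\begin{subequations}\label{muskat}
\begin{alignat}{2}
u^\pm=-A^\pm\nabla P^\pm,\qquad \dv u^\pm&=0 &&\text{in }\Omega_h^\pm,\\
u^\pm\cdot(-\nabla h,1)&=h_t &&\text{on }\{y=h\},\\
u^\pm\cdot e_y&=0 &&\text{on }\{y=\pm b_\pm\},\\
P^--P^+&=F(h)\qquad &&\text{on }\{y=h\},
\end{alignat}
\end{subequations}
where
\[
F(h)=-\dv a(\nabla h)+\gamma h,\qquad a(q)=\frac{q}{\sqrt{1+|q|^2}}.
\]
The function $F(h)$ is the first variation of the energy
\[
E(h)=\int_{\TT^d}\Big(\sqrt{1+|\nabla h|^2}-1+\frac\gamma2h^2\Big)dx.
\]
Our standing assumption on the medium is that, for some $\lambda>0$,
\begin{equation}\label{ell}
A^\pm \text{ are measurable and symmetric, and }\ \lambda I\le A^\pm\le\lambda^{-1}I\ \text{ a.e. in }\Omega.
\end{equation}
We never use that $A^+$ and $A^-$ are proportional. Assumption \eqref{ell} allows layers, faults, inclusions and checkerboards, with any finite contrast.

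\subsection{Earlier work}

For a homogeneous medium, the Hele-Shaw and Muskat problems with surface tension are well understood. Early results are due to Duchon \& Robert \cite{DR}, Constantin \& Pugh \cite{CP} and Escher \& Simonett \cite{ES}. Escher \& Matioc \cite{EM} proved well-posedness and stability of flat states for two fluids. Nguyen \cite{N} reached all subcritical spaces $H^s$, $s>1+d/2$, and Matioc \& Matioc \cite{MM} treated subcritical $L^p$-based spaces. Chen, Hu \& Nguyen \cite{CHN} recently solved the problem with a viscosity jump and rigid boundaries for large data whose slope has a logarithmic modulus of continuity.

The theory for discontinuous permeability concerns a planar medium with a single jump, without surface tension. Berselli, C\'ordoba \& Granero-Belinch\'on \cite{BCG} proved local existence for a jump across a line, and Pernas-Casta\~no \cite{P} treated a jump across a smooth curve. For one fluid, Granero-Belinch\'on \& Shkoller \cite{GS} allowed an $H^{5/2}$ curve of discontinuity, and proved global existence and decay for small data when that curve is flat. Patel \& Shankar \cite{PS} obtained global results for two fluids. In all these papers the free interface stays at a positive distance from the discontinuity. The permeability is therefore constant near the interface, and the principal part of the equation is that of a homogeneous medium.

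For one fluid without surface tension there is a comparison principle, which has been used to homogenize Hele-Shaw flows; see Kim \& Mellet \cite{KM}, Po\v z\'ar \cite{Po} and Turanova \& Zhang \cite{TZ}. No such principle holds for \eqref{muskat}.

\subsection{Methodology}

We write \eqref{muskat} as
\begin{equation}\label{eq}
R(h)h_t+F(h)=0,
\end{equation}
where $R(h):H^{-1/2}\to H^{1/2}$ is the sum of the Neumann-to-Dirichlet maps of the two phases. This is the familiar gradient flow structure of Hele-Shaw problems; see Almgren \cite{A}.

Under \eqref{ell} the operator $R(h)$ has no principal symbol. It also fails to depend continuously on $h$ in operator norm. For example, let $K$ equal a scalar $K_1$ for $y>0$ and a different scalar $K_2$ for $y<0$. For the flat interfaces $h=\delta$ and $h=-\delta$, the Fourier multiplier of $R(h)$ behaves at high frequency $\xi$ like $(\mu^++\mu^-)/(\sigma K_i|\xi|)$, with $i=1$ and $i=2$ respectively. This holds however small $\delta>0$ is. The usual theory of quasilinear parabolic equations therefore does not apply.

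We prove a weaker form of continuity. If the interface moves by $\delta$, then on functions oscillating at length scale $\ell$ the operator $R(h)$ changes by a relative amount $(\delta/\ell)^\eps$. To see this, we pull back the Darcy system by a change of variables, as is done in \cite{CGS,GS}. Our map differs from the identity only in a layer of thickness $2\delta$. A reflection and Widman's hole-filling device \cite{W} show that this layer carries little dissipation.

Surface tension relaxes the scale $\ell$ in time $\ell^3$. During that time the interface moves by only $o(\ell)$, so $R(h)$ is almost constant. We exploit this by freezing $R$ in time, and not in space, in an iteration of Campanato type \cite{C}. Trading time regularity of an operator against a loss of derivatives is in the spirit of Acquistapace \& Terreni \cite{AT}. To treat large data we perturb around a smooth reference profile, as in \cite{CHN}.

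\subsection{The main results}

We write $H^s$ for the Sobolev space of \emph{mean-zero} distributions on $\TT^d$, with norm $|f|_s=\||D|^sf\|_{L^2}$. For $j\ge0$, let $\Delta_j$ be the Fourier projection onto $2^j\le|\xi|<2^{j+1}$. Let $\B$ be the mean-zero part of $B^{1+d/2}_{2,1}(\TT^d)$, and set
\[
\|f\|_\B=\sum_{j\ge0}2^{j(1+d/2)}|\Delta_jf|_0,\qquad
\mathcal O=\{h\in\B:\ -b_-<h<b_+\}.
\]
Then $H^s\subset\B\subset C^1$ for $s>1+d/2$. The space $\B$ is critical for the scaling $h\mapsto\ell^{-1}h(\ell x,\ell^3t)$.

For a compact time interval $J$ we put
\[
\EE(J)=H^1(J;H^{-1/2})\cap L^2(J;H^{5/2}),\qquad
\D f(t)=|f_t(t)|_{-1/2}+|f(t)|_{5/2}.
\]
For a scalar function $\phi\in L^2(J)$ we put
\[
[\phi]_j=\sup\big\{\|\phi\|_{L^2(I)}:\ I\subset J\text{ an interval},\ |I|\le8^{-j}\big\}.
\]
A \emph{strong solution} on $J$ is a function $h\in C(J;\mathcal O)\cap\EE(J)$ such that
\begin{equation}\label{class}
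\sum_{j\ge0}2^{jd/2}[\D h]_j<\infty
\end{equation}
and such that, for a.e.\ $t$, system \eqref{muskat} holds with some $P^\pm\in H^1(\Omega^\pm_{h(t)})$. Here (\ref{muskat}a--c) are understood in the usual variational sense, and (\ref{muskat}d) holds a.e.\ on the interface. Strong solutions can be restricted and concatenated in time.

\begin{theorem}[Local existence]\label{thm1}
Let $\gamma\in\RR$ and let $\mathcal C\subset\mathcal O$ be compact. There are $T>0$ and $C_0$, depending only on $\mathcal C,\lambda,\gamma,b_\pm$, with the following property. For all $A^\pm$ satisfying \eqref{ell} and all $h_0\in\mathcal C$, there is a strong solution on $[0,T]$ with $h(0)=h_0$ and
\[
\sup_{0\le t\le T}\|h(t)\|_\B^2+\int_0^T\big(|h_t|_{-1/2}^2+|h|_{5/2}^2\big)dt\le C_0.
\]
Moreover, every strong solution on an interval $[0,T]$ belongs to $C((0,T];H^s)$ for all $s<5/2$, and satisfies
\begin{equation}\label{energy}
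E(h(t))+\sum_\pm\int_0^t\!\!\int_{\Omega_h^\pm}A^\pm\nabla P^\pm\cdot\nabla P^\pm=E(h(0)).
\end{equation}
\end{theorem}

\begin{remark}
For $t>0$ the interface is of class $C^{1,\alpha}$ for every $\alpha<(3-d)/2$, whatever the contrast of the medium. Its mean curvature lies in $L^2(0,T;H^{1/2})$. Theorem \ref{thm1} applies to all data in $H^s\cap\mathcal O$ with $s>1+d/2$, which is the Sobolev range obtained in \cite{N} for constant permeability.
\end{remark}

The flat state is linearly stable when $\gamma>-1$. The slowest decay rate of the linearized equation $R(0)f_t-\Delta f+\gamma f=0$ is then
\begin{equation}\label{Lambda}
\Lambda=\min_{0\ne f\in H^1}\frac{Q(f)}{\langle R(0)f,f\rangle}>0,\qquad Q(f)=|f|_1^2+\gamma|f|_0^2.
\end{equation}

\begin{theorem}[Global existence and decay]\label{thm2}
Let $\gamma>-1$. There are $\delta_0>0$ and $C$, depending only on $\lambda,\gamma,b_\pm$, with the following property. If \eqref{ell} holds and $\|h_0\|_\B\le\delta_0$, then there is a global strong solution with $h(0)=h_0$. Every strong solution with this datum satisfies
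\[
|h(t)|_1\le Ce^{-\Lambda t}|h_0|_1,\qquad \|h(t)\|_\B\le Ce^{-\Lambda t/10}.
\]
\end{theorem}

\begin{remark}
Let $K$ jump across $\{y=c\}$, where $0<c<\max h_0$. The solutions of Theorem \ref{thm2} initially cross the discontinuity and leave it after a finite time. Their energy decay and regularity hold through all the contacts in between.
\end{remark}

\begin{theorem}[Uniqueness]\label{thm3}
Assume \eqref{ell} and $\partial_yA^\pm\in L^\infty(\Omega)$. Then two strong solutions on $[0,T]$ with the same initial datum coincide.
\end{theorem}

This covers media with any number of vertical faults, all of which cut the interface.

For the last result, suppose that $A_n$ H-converges to $A$ in $\Omega$. We use only the following standard consequence \cite{MT,JKO}: for every open $U\subset\Omega$,
\begin{equation}\label{Hconv}
\varphi_n\rightharpoonup\varphi\text{ in }H^1(U),\quad \dv(A_n\nabla\varphi_n)=0\text{ in }U
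\quad\Longrightarrow\quad A_n\nabla\varphi_n\rightharpoonup A\nabla\varphi\text{ in }L^2(U).
\end{equation}
The basic example is $A_n(x,y)=A_1(nx,ny)$, with $A_1$ measurable and $2\pi$-periodic in each variable. In that case $A$ is the constant homogenized matrix.

\begin{theorem}[Homogenization]\label{thm4}
Let $A_n^\pm$ and $A^\pm$ satisfy \eqref{ell}. Assume that $A^\pm_n$ H-converges to $A^\pm$ and that $\partial_yA^\pm\in L^\infty(\Omega)$. Let $h$ be a strong solution on $[0,T]$ for the coefficients $A^\pm$, and let $h_{0,n}\to h(0)$ in $\B$. Then for all large $n$ there is a strong solution $h_n$ on $[0,T]$ for the coefficients $A_n^\pm$, with $h_n(0)=h_{0,n}$. For any choice of such solutions, $h_n\to h$ in $C([0,T];\B)$.
\end{theorem}

\begin{remark}
Taking $A_n^\pm=A^\pm$ gives continuous dependence on the data. Hence the problem is well posed in $\mathcal O$ when $\partial_yA^\pm\in L^\infty$. We do not prove uniqueness under \eqref{ell} alone, and we do not know whether it holds.
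\end{remark}

\begin{remark}
The two phases are estimated separately below. All four theorems therefore hold for the one-phase problem, in which $P^+=0$ and there is no $u^+$. One simply omits $\varphi^+$ from \eqref{defR}.
\end{remark}

\subsection{Notation}

The pairing of $H^{1/2}$ and $H^{-1/2}$ is written $\langle\cdot,\cdot\rangle$. For $M\ge1$, let $\U_M$ be the set of Lipschitz functions $h$ on $\TT^d$ with
\[
\|\nabla h\|_\infty\le M,\qquad -b_-+M^{-1}\le h\le b_+-M^{-1}.
\]

Given $\beta\in(d/2,3/2)$, a \emph{weight} is a sequence $\omega=(\omega_j)_{j\ge0}$ with
\[
\omega_0=1,\qquad 2^{d/2}\le\omega_{j+1}/\omega_j\le2^\beta.
\]
The need for such a $\beta$ is our reason for assuming $d\le2$. Weights play the role of the frequency envelopes of Tao \cite{T}. For $J=[t_J,t_J+T]$ with $T\le1$, we set
\[
\|f\|_{\B_\omega}=\sum_{j\ge0}\omega_j2^j|\Delta_jf|_0,\qquad
\|\phi\|_{Y_\omega}=\sum_{j\ge0}\omega_j[\phi]_j,\qquad
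\|f\|_{X_\omega(J)}=\|f(t_J)\|_{\B_\omega}+\|\D f\|_{Y_\omega}.
\]
We drop the subscript for the smallest weight, $\omega_j=2^{jd/2}$. If $G$ takes values in $H^{1/2}$, then $[G]_j$ and $\|G\|_{Y_\omega}$ refer to the function $|G(t)|_{1/2}$. Since $[1]_j=\min(T,8^{-j})^{1/2}$, we have
\begin{equation}\label{one}
\|1\|_{Y_\omega}\le CT^\nu,\qquad \nu=\tfrac12-\tfrac\beta3>0.
\end{equation}
By dominated convergence, a finite $Y$ norm depends continuously on the subinterval on which it is computed, and it tends to zero with the length of that subinterval.

Constants $C$ depend only on $\lambda,\gamma,b_\pm,M,\beta$. Constants $\bar C$ may also depend on a smooth profile $\bar h$, introduced in Section \ref{sec3}. Neither depends on $T$, on $\omega$, or on $A^\pm$ other than through $\lambda$.

\section{The Muskat problem as an equation for the interface}

\subsection{The operator $R(h)$}

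Let $h\in\U_M$. For $\zeta\in H^1(\Omega_h^\pm)$, let $\tr\zeta$ be the function $\zeta(x,h(x))$ minus its mean. By flattening the domain, one sees that $|\tr\zeta|_{1/2}\le C\|\nabla\zeta\|_{L^2}$ and that $\tr$ has a right inverse of norm at most $C$.

For $V\in H^{-1/2}$, the Lax--Milgram lemma gives $\varphi^\pm=\varphi_V^\pm$, unique up to constants, such that
\begin{equation}\label{neumann}
\int_{\Omega_h^\pm}A^\pm\nabla\varphi^\pm\cdot\nabla\zeta=\langle V,\tr\zeta\rangle
\qquad\text{for all }\zeta\in H^1(\Omega_h^\pm).
\end{equation}
The norm $\|\nabla\varphi^\pm\|_{L^2}$ is comparable to $|V|_{-1/2}$. We define
\begin{equation}\label{defR}
R(h)V=\tr\varphi^-+\tr\varphi^+.
\end{equation}
Then $\langle R(h)V,W\rangle=\sum_\pm\int A^\pm\nabla\varphi^\pm_V\cdot\nabla\varphi^\pm_W$. Hence $R(h)$ is symmetric, and
\begin{equation}\label{coercive}
|R(h)V|_{1/2}\le C|V|_{-1/2},\qquad \langle R(h)V,V\rangle\ge C^{-1}|V|_{-1/2}^2.
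\end{equation}

The variational form of (\ref{muskat}a--c) says that $P^\pm=\pm\varphi^\pm_{h_t}$ up to constants. Since $F(h)$ has mean zero, system \eqref{muskat} is equivalent to \eqref{eq}.

\subsection{Dissipation in a thin layer}

We state the next lemma for the lower phase. The upper phase is symmetric.

\begin{lemma}\label{layer}
There is $\eps\in(0,1/2)$, depending only on $\lambda$ and $M$, with the following property. Let $h\in\U_M$, $V\in H^0$, and
\[
e(r)=\int_{\{h-r<y<h\}}|\nabla\varphi_V^-|^2.
\]
Then, for $0<r\le\ell\le1/M$,
\[
e(r)\le C\Big(\frac r\ell\Big)^{2\eps}\big(|V|_{-1/2}^2+\ell|V|_0^2\big).
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_V^-$ and let $2r\le1/M$. Define
\[
\zeta(x,y)=\varphi(x,y)-\varphi\big(x,2h(x)-2r-y\big)\quad\text{for }h-r<y<h,
\]
and $\zeta=0$ for $y\le h-r$. The two definitions agree on $\{y=h-r\}$, so $\zeta\in H^1(\Omega_h^-)$.

The reflection is a bi-Lipschitz map of $\{h-r<y<h\}$ onto $\{h-2r<y<h-r\}$. Also
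\[
\zeta(x,h(x))=\int_{h(x)-2r}^{h(x)}\partial_y\varphi\,dy,\qquad\text{so}\qquad |\tr\zeta|_0^2\le2r\,e(2r).
\]
Using $\zeta$ in \eqref{neumann}, we find
\[
\lambda e(r)\le Ce(r)^{1/2}\big(e(2r)-e(r)\big)^{1/2}+|V|_0\big(2r\,e(2r)\big)^{1/2}.
\]
In the last term write $e(2r)=e(r)+(e(2r)-e(r))$. Young's inequality gives
\[
e(r)\le C_1\big(e(2r)-e(r)\big)+C_1r|V|_0^2,
\]
with $C_1=C_1(\lambda,M)>1$. Therefore
\[
e(r)\le\theta e(2r)+r|V|_0^2,\qquad \theta=\frac{C_1}{1+C_1}\in(\tfrac12,1).
\]
Iterating,
\[
e(2^{-n}\ell)\le\theta^n\Big(e(\ell)+\ell|V|_0^2\sum_{i\ge1}(2\theta)^{-i}\Big).
\]
The function $e$ is nondecreasing and $e(\ell)\le C|V|_{-1/2}^2$. The lemma follows with $2^{-2\eps}=\theta$.
\end{proof}

\subsection{Dependence of $R(h)$ on the interface}

\begin{proposition}\label{shape}
Let $h,k\in\U_M$, $0<\ell\le1$ and $V\in H^1$. Then
\begin{equation}\label{key}
|(R(h)-R(k))V|_{1/2}\le C\Big(\frac{\|h-k\|_\infty}{\ell}\Big)^{\eps}\big(|V|_{-1/2}+\ell^{3/2}|V|_1\big).
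\end{equation}
If $\partial_yA^\pm\in L^\infty$, then for all $V\in H^{-1/2}$ we also have
\begin{equation}\label{keylip}
|(R(h)-R(k))V|_{1/2}\le C_A\|h-k\|_{W^{1,\infty}}|V|_{-1/2},
\end{equation}
where $C_A=C(1+\max_\pm\|\partial_yA^\pm\|_\infty)$.
\end{proposition}

\begin{proof}
It suffices to treat the lower phase. Let $A=A^-$ and $\delta=\|h-k\|_\infty>0$. Let $\varphi_h$ and $\varphi_k$ solve \eqref{neumann} in $\Omega_h^-$ and $\Omega_k^-$, with the same $V$.

For $2\delta\le r\le1/M$, define
\[
\Psi(x,y)=\Big(x,\ y+\big(h(x)-k(x)\big)\Big(1-\frac{k(x)-y}{r}\Big)_+\Big).
\]
The $y$-derivative of the last component lies in $[\frac12,\frac32]$, and its $x$-gradient is at most $3M$. Thus $\Psi$ maps $\Omega_k^-$ onto $\Omega_h^-$, with bi-Lipschitz constant at most $C$. It is the identity outside $S=\{k-r<y<k\}$, and $\Psi(S)\subset\{h-r-\delta<y<h\}$.

The map $\Psi$ does not change $x$. Hence $\psi=\varphi_h\circ\Psi$ has the same trace as $\varphi_h$. It solves \eqref{neumann} in $\Omega_k^-$, with the same $V$ and with $A$ replaced by
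\[
A_\Psi=(\det D\Psi)\,(D\Psi)^{-1}(A\circ\Psi)(D\Psi)^{-T}.
\]
Since $A_\Psi=A$ outside $S$, we obtain
\[
\int_{\Omega_k^-}A\nabla(\psi-\varphi_k)\cdot\nabla\zeta=\int_S(A-A_\Psi)\nabla\psi\cdot\nabla\zeta
\qquad\text{for all }\zeta\in H^1(\Omega_k^-).
\]
The choice $\zeta=\psi-\varphi_k$ and the trace inequality give
\begin{equation}\label{compare}
|\tr\varphi_h-\tr\varphi_k|_{1/2}\le C\|A-A_\Psi\|_{L^\infty(S)}\|\nabla\varphi_h\|_{L^2(\Psi(S))}.
\end{equation}

If $3\delta>\ell/M$, then \eqref{key} follows from \eqref{coercive}. Otherwise take $r=2\delta$. The right side of \eqref{compare} is then at most $Ce(3\delta)^{1/2}$. Apply Lemma \ref{layer} with $\ell/M$ in place of $\ell$, and use the inequality $\ell^{1/2}|V|_0\le|V|_{-1/2}+\ell^{3/2}|V|_1$. This proves \eqref{key}.

If $2\delta>1/M$, then \eqref{keylip} follows from \eqref{coercive}. Otherwise take $r=1/M$. Since $\Psi$ moves points only vertically, $\|A-A_\Psi\|_\infty\le C_A\|h-k\|_{W^{1,\infty}}$. Now \eqref{compare} gives \eqref{keylip}.
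\end{proof}

\section{\emph{A priori} estimates}\label{sec3}

In this section $J$ has length $T\le1$. In the proofs we take $J=[0,T]$.

\subsection{Estimates in the spaces $X_\omega$}

\begin{lemma}\label{embed}
If $f\in\EE(J)$ and $\|f\|_{X_\omega}<\infty$, then $f\in C(J;\B_\omega)$, and for all $s,t\in J$,
\begin{equation}\label{emb}
\|f(t)\|_{\B_\omega}\le C\|f\|_{X_\omega},\qquad
\|f(t)-f(s)\|_\infty\le C|t-s|^{1/3}\|f\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Define $N\ge0$ by $8^{-N-1}<T\le8^{-N}$. If $j\ge N$, every $t\in J$ lies in an interval $I\subset J$ of length $8^{-j-1}$. Hence
\begin{equation}\label{high}
|\Delta_jf(t)|_0\le|I|^{-1/2}\|\Delta_jf\|_{L^2(I;L^2)}+|I|^{1/2}\|\Delta_jf_t\|_{L^2(I;L^2)}\le C2^{-j}[\D f]_j.
\end{equation}
If $|t-s|\le8^{-i}$, then for every $j$,
\begin{equation}\label{low}
|\Delta_j(f(t)-f(s))|_0\le C2^{j/2}2^{-3i/2}[\D f]_i.
\end{equation}
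Use \eqref{high} for $j\ge N$, and \eqref{low} with $s=0$, $i=N$ for $j<N$. This gives
\[
\sum_j\omega_j2^j\sup_{t\in J}|\Delta_jf(t)|_0\le C\|f\|_{X_\omega}.
\]
The first inequality follows. So does the continuity, because each $\Delta_jf$ is continuous in time.

For the second inequality, choose $i\ge N$ with $8^{-i-1}<|t-s|\le8^{-i}$. Recall that $\|\Delta_jf\|_\infty\le C2^{jd/2}|\Delta_jf|_0$. Using \eqref{low} for $j<i$ and \eqref{high} for $j\ge i$, we get
\[
\|f(t)-f(s)\|_\infty\le C2^{-i}\sum_{j\ge i}2^{jd/2}[\D f]_j\le C|t-s|^{1/3}\|f\|_X.\qedhere
\]
\end{proof}

\subsection{The linear problem and its energy law}

Let $M\ge4$ and fix a smooth mean-zero profile $\bar h\in\U_{M/2}$. Set
\[
\Lop f=-\dv\big(Da(\nabla\bar h)\nabla f\big).
\]
The matrix $Da(\nabla\bar h)$ is smooth and symmetric, with eigenvalues in $[(1+M^2)^{-3/2},1]$. So $\langle\Lop f,f\rangle$ is comparable to $|f|_1^2$, and $\Lop:H^{5/2}\to H^{1/2}$ is an isomorphism. More precisely,
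\begin{equation}\label{elliptic}
|\Lop f|_{1/2}\le C|f|_{5/2}+\bar C|f|_1,\qquad |f|_{5/2}\le C|\Lop f|_{1/2}+\bar C|f|_1.
\end{equation}
Indeed, the commutator of $|D|^{3/2}$ with $Da(\nabla\bar h)$ has order $1/2$. This gives both bounds with $\bar C|f|_{3/2}$ as the last term; for the second one, pair $\Lop f$ with $|D|^3f$. One then interpolates $H^{3/2}$ between $H^1$ and $H^{5/2}$. It will be important that the leading constants in \eqref{elliptic} do not depend on $\bar h$.

Let $k\in C(J;L^\infty)$ take values in $\U_M$, and write $R(t)=R(k(t))$. By \eqref{coercive}, \eqref{key} and density, $R(t)$ is strongly continuous in $t$. We consider the problem
\begin{equation}\label{linear}
R(t)f_t+\Lop f=G\quad\text{on }J,\qquad f(t_J)=f_0.
\end{equation}

\begin{lemma}\label{basic}
For $f_0\in H^1$ and $G\in L^2(J;H^{1/2})$, problem \eqref{linear} has a unique solution $f\in\EE(J)$, and
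\[
\sup_J|f|_1+\|f_t\|_{L^2(J;H^{-1/2})}\le C\big(|f_0|_1+\|G\|_{L^2(J;H^{1/2})}\big).
\]
\end{lemma}

\begin{proof}
We have $\EE(J)\subset C(J;H^1)$. Pairing the equation with $f_t$ gives
\[
\langle Rf_t,f_t\rangle+\frac12\frac d{dt}\langle\Lop f,f\rangle=\langle G,f_t\rangle.
\]
By \eqref{coercive}, this yields the estimate and uniqueness. The equation then bounds $f$ in $L^2(J;H^{5/2})$.

Suppose first that $R(t)=R_0$ is constant. The embedding $H^1\subset H^{-1/2}$ is compact. Hence $H^{-1/2}$ has a basis $(e_i)$, orthonormal for $\langle R_0\cdot,\cdot\rangle$, with
\begin{equation}\label{basis}
\Lop e_i=\kappa_iR_0e_i,\qquad\kappa_i>0,\qquad e_i\in H^{5/2}.
\end{equation}
Expansion in this basis solves \eqref{linear}. The general case follows by the method of continuity, applied to $(1-s)R(0)+sR(t)$ for $0\le s\le1$. These operators satisfy \eqref{coercive} uniformly.
\end{proof}

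\subsection{The estimate at critical regularity}

Lemma \ref{basic} does not control the slope of $f$. The following estimate does.

\begin{proposition}\label{morrey}
There is $\eta>0$, with the same dependence as $C$, and there is $\bar T\in(0,1]$, depending also on $\bar h$, with the following property. Assume that $T\le\bar T$ and
\begin{equation}\label{slow}
\|k(t)-k(s)\|_\infty\le\eta|t-s|^{1/3}\qquad\text{for all }s,t\in J.
\end{equation}
Then, for every weight $\omega$, the solution of \eqref{linear} satisfies
\[
\|f\|_{X_\omega}\le C\big(\|f_0\|_{\B_\omega}+\|G\|_{Y_\omega}\big).
\]
\end{proposition}

\begin{proof}
In Steps 1--3 we assume $f_0=0$. For $t<0$ we extend $f$ and $G$ by zero and $k$ by $k(0)$. This preserves the equation and \eqref{slow}. We write $\|v\|_I=\|v\|_{L^2(I;H^{-1/2})}$.

\emph{Step 1: the frozen problem.} Fix integers $j\ge0$ and $m\ge1$, and a time $t_1\in J$. Let
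\[
t_0=t_1-8^{-j},\qquad I=[t_0,t_1],\qquad I'=[t_1-8^{-j-m},t_1],\qquad R_0=R(t_0).
\]
Let $g$ solve $R_0g_t+\Lop g=0$ on $I$, with $g(t_0)=f(t_0)$, and put $v=g_t$. In the basis \eqref{basis},
\[
v(t)=\sum_ic_ie^{-\kappa_i(t-t_0)}e_i.
\]
In particular $\langle R_0v,v\rangle$ is nonincreasing. Integration by parts shows that
\[
\int_0^\tau s\kappa e^{-2\kappa s}ds\le\frac12\int_0^\tau e^{-2\kappa s}ds\qquad(\kappa,\tau>0).
\]
These two facts give
\begin{equation}\label{frozen}
\|v\|_{I'}\le C8^{-m/2}\|v\|_I,\qquad \int_I(t-t_0)|v(t)|_1^2\,dt\le C\|v\|_I^2.
\end{equation}

\emph{Step 2: comparison.} The difference $w=f-g$ vanishes at $t_0$. It satisfies both of the equations
\[
R_0w_t+\Lop w=G+(R_0-R(t))f_t,\qquad R(t)w_t+\Lop w=G+(R_0-R(t))v.
\]
The first equation, Lemma \ref{basic} and \eqref{coercive} give
\begin{equation}\label{vbound}
\|v\|_I\le C\big(\|f_t\|_I+[G]_j\big).
\end{equation}
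For the second, use \eqref{key} with $\ell=(t-t_0)^{1/3}$. By \eqref{slow},
\[
|(R_0-R(t))v(t)|_{1/2}\le C\eta^\eps\big(|v(t)|_{-1/2}+(t-t_0)^{1/2}|v(t)|_1\big).
\]
Lemma \ref{basic} and \eqref{frozen} therefore give $\|w_t\|_I\le C\eta^\eps\|v\|_I+C[G]_j$. Since $f_t=v+w_t$, we conclude from \eqref{frozen} and \eqref{vbound} that
\begin{equation}\label{decaystep}
\|f_t\|_{I'}\le C_2\big(8^{-m/2}+\eta^\eps\big)\|f_t\|_I+C_2[G]_j.
\end{equation}
The constant $C_2$ does not depend on $m$ or on $\eta\le1$.

\emph{Step 3: iteration.} Since $\beta<3/2$, we can fix $m$, and then $\eta$, so that
\[
C_22^{m\beta}\big(8^{-m/2}+\eta^\eps\big)\le\tfrac12.
\]
Let $x_j=\omega_j\big[\,|f_t|_{-1/2}\big]_j$. Taking the supremum over $t_1$ in \eqref{decaystep}, we get
\[
x_{j+m}\le\tfrac12x_j+C\omega_j[G]_j.
\]
For $j<m$, Lemma \ref{basic} gives $x_j\le C[G]_0$. Hence every partial sum of the $x_j$ is at most $C\|G\|_{Y_\omega}$.

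By the equation, \eqref{elliptic} and Lemma \ref{basic}, for a.e.\ $t$ we have
\[
|f|_{5/2}\le C\big(|f_t|_{-1/2}+|G|_{1/2}\big)+\bar C[G]_0.
\]
With \eqref{one}, this yields $\|f\|_{X_\omega}\le(C+\bar CT^\nu)\|G\|_{Y_\omega}$. We choose $\bar T$ so that $\bar C\bar T^\nu\le1$.

\emph{Step 4: general initial data.} Let $z(t)=e^{-t|D|^3}f_0$. Then $|z_t|_{-1/2}=|z|_{5/2}$, and Plancherel's theorem gives
\[
[\D z]_j\le C\sum_i\min\big(1,2^{3(i-j)/2}\big)\,2^i|\Delta_if_0|_0.
\]
The two bounds on $\omega_{j+1}/\omega_j$ imply $\sum_j\omega_j\min(1,2^{3(i-j)/2})\le C\omega_i$. Hence
\begin{equation}\label{free}
\|z\|_{X_\omega}\le C\|f_0\|_{\B_\omega}.
\end{equation}
The function $f-z$ has zero initial value and right-hand side $G-R(t)z_t-\Lop z$. By \eqref{coercive}, \eqref{elliptic} and \eqref{one}, this right-hand side has $Y_\omega$ norm at most $\|G\|_{Y_\omega}+(C+\bar CT^\nu)\|f_0\|_{\B_\omega}$. After decreasing $\bar T$, Step 3 completes the proof.
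\end{proof}

\subsection{Estimates for the curvature}

For $h=\bar h+f$, equation \eqref{eq} reads
\begin{equation}\label{eqf}
R(\bar h+f)f_t+\Lop f=\G(f),\qquad \G(f)=\Lop f-F(\bar h+f).
\end{equation}

\begin{lemma}\label{curv}
Let $f,f_1,f_2$ have finite $X$ norm, and $C^1(\TT^d)$ norm at most $1$ at every time. Then
\begin{align}
\|\G(f_1)-\G(f_2)\|_Y&\le\big(C\|f_1\|_X+C\|f_2\|_X+\bar CT^\nu\big)\|f_1-f_2\|_X,\label{G1}\\
\|\G(f)\|_{Y_\omega}&\le C\|f\|_X\|f\|_{X_\omega}+\bar CT^\nu.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Let $w=f_1-f_2$. Then $\G(f_1)-\G(f_2)=\dv(Z\nabla w)-\gamma w$, where
\[
Z=\int_0^1Da(\nabla\bar h+\nabla f_2+s\nabla w)\,ds-Da(\nabla\bar h).
\]
We use the standard product and composition estimates \cite[Section 2.8]{BCD}. If $\|\cdot\|_{3/2}$ is the inhomogeneous Sobolev norm and $\Phi$ is smooth, they read
\begin{gather*}
\|v_1v_2\|_{3/2}\le C\big(\|v_1\|_\infty\|v_2\|_{3/2}+\|v_1\|_{3/2}\|v_2\|_\infty\big),\\
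\|\Phi(v)\|_{3/2}\le C(\Phi,\|v\|_\infty)\big(1+\|v\|_{3/2}\big).
\end{gather*}
We have $\|Z\|_\infty\le C(\|f_1\|_{C^1}+\|f_2\|_{C^1})$ and $\|Z\|_{3/2}\le C(|f_1|_{5/2}+|f_2|_{5/2})+\bar C$. So, for a.e.\ $t$,
\[
|\G(f_1)-\G(f_2)|_{1/2}\le C\big(\|f_1\|_{C^1}+\|f_2\|_{C^1}\big)|w|_{5/2}
+\big(C|f_1|_{5/2}+C|f_2|_{5/2}+\bar C\big)\|w\|_{C^1}.
\]
Now \eqref{G1} follows from Lemma \ref{embed} and \eqref{one}. For \eqref{G2}, take $f_1=f$ and $f_2=0$, and use $|\G(0)|_{1/2}\le\bar C$.
\end{proof}

\subsection{Conclusion}

Let $\|f\|_{X(J)}\le\rho_0$ and $T\le\bar T$. If $\rho_0$ is small, Lemma \ref{embed} shows that $\|f(t)\|_{C^1}\le1/M$ and that $k=\bar h+f$ satisfies \eqref{slow}. In particular $k(t)\in\U_M$. Let $\mathcal Sf$ be the solution of \eqref{linear} with this $k$, with $G=\G(f)$ and with $f_0=f(t_J)$.

By Proposition \ref{morrey} and \eqref{G2}, we can fix $\rho_0>0$ and $C_*\ge1$, both independent of $\bar h$, such that
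\begin{equation}\label{Smap}
\|\mathcal Sf\|_{X_\omega}\le C_*\|f(t_J)\|_{\B_\omega}+\tfrac12\|f\|_{X_\omega}+\bar C_*T^\nu
\end{equation}
for every weight $\omega$. Here $\bar C_*$ depends on $\bar h$. We take $C_*$ at least as large as the constant in \eqref{free}.

\begin{lemma}\label{apriori}
Let $h$ be a strong solution on $J$, with $T\le\bar T$ and $\|h-\bar h\|_{X(J)}\le\rho_0$. Then, for every weight $\omega$,
\[
\|h-\bar h\|_{X_\omega(J)}\le2C_*\|h(t_J)-\bar h\|_{\B_\omega}+2\bar C_*T^\nu.
\]
\end{lemma}

\begin{proof}
By \eqref{eqf} and Lemma \ref{basic}, $f=h-\bar h$ satisfies $\mathcal Sf=f$. For $L\ge1$, the sequence $\min(\omega_j,L2^{jd/2})$ is a weight, and the corresponding norm of $f$ is finite. Apply \eqref{Smap} with this weight and absorb the middle term. Then let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: Local existence}

\subsection{Solutions near a smooth profile}

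\begin{proposition}\label{local}
Let $0<\rho\le\rho_0/2$ and $r=\rho/(4C_*)$. Let $T_*\in(0,\bar T]$ satisfy $\bar C_*T_*^\nu\le\rho/4$. If $\|h_0-\bar h\|_\B\le r$, then there is a strong solution on $[0,T_*]$ with $h(0)=h_0$. Every strong solution with this datum on an interval $[0,T]\subset[0,T_*]$ satisfies
\[
\|h-\bar h\|_{X([0,T])}\le\rho.
\]
\end{proposition}

\begin{proof}
Let $J=[0,T_*]$ and
\[
\mathcal K=\{f\in\EE(J):\ f(0)=h_0-\bar h,\ \|f\|_X\le\rho\}.
\]
This set is convex, and it is nonempty by \eqref{free}. By \eqref{Smap}, $\mathcal S$ maps $\mathcal K$ into itself.

We give $\mathcal K$ the topology of uniform convergence on $\TT^d\times J$. It is relatively compact by \eqref{emb} and the Arzel\`a--Ascoli theorem. A uniformly convergent sequence in $\mathcal K$ also converges weakly in $\EE(J)$, and each $[\D f]_j$ is weakly lower semicontinuous. By Fatou's lemma, $\mathcal K$ is closed, and hence compact.

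We check that $\mathcal S$ is continuous. Let $f_n\to f$ in $\mathcal K$. By interpolation, $\nabla f_n\to\nabla f$ in $L^2(\TT^d\times J)$. Since $a$ is Lipschitz, $\G(f_n)\to\G(f)$ as distributions. For $W\in H^1$, estimate \eqref{key} shows that
\[
R(\bar h+f_n(t))W\to R(\bar h+f(t))W\quad\text{in }H^{1/2},\ \text{uniformly in }t.
\]
Consider a subsequence along which $\mathcal Sf_n$ converges in $\mathcal K$, and hence weakly in $\EE(J)$. By the symmetry of $R$, we can pass to the limit in its equation. The uniqueness in Lemma \ref{basic} identifies the limit as $\mathcal Sf$. Thus $\mathcal Sf_n\to\mathcal Sf$.

Schauder's theorem gives a fixed point $f$, and $h=\bar h+f$ is a strong solution.

Now let $h$ be any strong solution with datum $h_0$. The function $n(t)=\|h-\bar h\|_{X([0,t])}$ is continuous, and $n(0+)\le r$. For $t\le T_*$, Lemma \ref{apriori} shows that $n(t)\le\rho_0$ implies $n(t)\le\rho$. Since $\rho<\rho_0$, we conclude that $n(t)\le\rho$ throughout.
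\end{proof}

Let $\mathcal C\subset\mathcal O$ be compact. Choose $M\ge4$ with $\mathcal C\subset\U_{M/4}$, and take $\beta=5/4$ and $\rho=\rho_0/2$. The radius $r$ does not depend on $\bar h$, and trigonometric polynomials are dense in $\B$. We can therefore cover $\mathcal C$ by finitely many balls of radius $r/2$ with smooth centers $\bar h\in\U_{M/2}$. Let $T$ be the smallest of the corresponding times $T_*$. Proposition \ref{local} and Lemma \ref{embed} give the existence statement and the bound in Theorem \ref{thm1}.

\subsection{Smoothing and the energy identity}

Let $h$ be any strong solution on $[0,T]$, and choose $M\ge4$ with $h([0,T])\subset\U_{M/4}$. Given $s<5/2$, choose $\beta\in(d/2,3/2)$ with $1+\beta\ge s$, and let $\omega_j=2^{j\beta}$. Then $H^{5/2}\subset\B_\omega\subset H^s$.

Fix $t_*\in(0,T]$ and a smooth $\bar h\in\U_{M/2}$ with $\|h(t_*)-\bar h\|_\B\le\rho_0/2$. By \eqref{class} and the continuity of $h$ in $\B$, we have $\|h-\bar h\|_{X(J)}\le\rho_0$ on every sufficiently short interval $J\ni t_*$. We choose $J$ to be a neighborhood of $t_*$ in $[0,T]$ with $h(t_J)\in H^{5/2}$. This is possible because $h(t)\in H^{5/2}$ for a.e.\ $t$. Lemmas \ref{apriori} and \ref{embed} then give $h\in C(J;H^s)$.

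For the energy identity, let $h^n=\sum_{j\le n}\Delta_jh$. Then $h^n\to h$ in $\EE([0,T])$ and in $C([0,T];\B)$. By the composition estimate, $F(h^n)$ is bounded in $L^2(0,T;H^{1/2})$, so it converges weakly there to $F(h)$. We may thus pass to the limit in the chain rule for $E(h^n)$. Using \eqref{eq}, we obtain
\[
E(h(t))-E(h(0))=\int_0^t\langle F(h),h_t\rangle=-\int_0^t\langle R(h)h_t,h_t\rangle.
\]
This is \eqref{energy}. \qed

\section{Proof of Theorem \ref{thm2}: Global existence and decay}

We take $\bar h=0$ and $\beta=5/4$, and we fix $M\ge4$ with $0\in\U_{M/2}$.

\subsection{An inequality between energy and dissipation}

Since $\gamma>-1$, the form $Q(f)$ is comparable to $|f|_1^2$. By \eqref{coercive}, $C^{-1}\le\Lambda\le C$.

Let $h$ be a strong solution with $\vartheta(t)=\|h(t)\|_{C^1}\le1/M$. Taylor expansion gives
\begin{equation}\label{taylor}
|2E(h)-Q(h)|+|\langle F(h),h\rangle-Q(h)|\le C\vartheta^2Q(h).
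\end{equation}
By \eqref{Lambda}, and by \eqref{key} with $\ell=1$,
\[
\langle R(h)h,h\rangle\le\big(\Lambda^{-1}+C\vartheta^\eps\big)Q(h).
\]
By \eqref{eq}, the Cauchy--Schwarz inequality and \eqref{energy},
\[
\langle F(h),h\rangle^2=\langle R(h)h_t,h\rangle^2\le\Big(-\frac d{dt}E(h)\Big)\langle R(h)h,h\rangle.
\]
Combining these three inequalities, we find $\vartheta_0>0$ and $C_3$ such that, for a.e.\ $t$ with $\vartheta(t)\le\vartheta_0$,
\begin{equation}\label{EED}
\frac d{dt}E(h)\le-2\Lambda\big(1-C_3\vartheta^\eps\big)E(h),\qquad C_3\vartheta^\eps\le\tfrac12.
\end{equation}
By \eqref{taylor}, we may also assume that $E(h)$ is comparable to $|h|_1^2$ when $\vartheta\le\vartheta_0$.

\subsection{Continuation}

Let $\rho\le\rho_0/2$, and let $r$ and $T_*$ be as in Proposition \ref{local}. Consider a strong solution on $[0,T]$ such that
\begin{equation}\label{induct}
\|h(nT_*)\|_\B\le r\qquad\text{for all integers }n\ge0\text{ with }nT_*<T.
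\end{equation}
By Proposition \ref{local}, $\|h\|_X\le\rho$ on each interval $[nT_*,(n+1)T_*]\cap[0,T]$. Any interval $J\subset[0,T]$ of length at most $T_*$ is covered by two of these. Hence, by Lemma \ref{embed},
\[
\|h\|_{X(J)}\le C\rho,\qquad\sup_{[0,T]}\|h\|_\B\le C\rho,
\]
with $C$ independent of $\rho$. We now fix $\rho$ so small that $\|h\|_{X(J)}\le\rho_0$ and $\vartheta\le\vartheta_0$. This also fixes $r$ and $T_*$. By \eqref{energy}, we then have $|h(t)|_1\le C|h_0|_1$.

Let $T_*\le t\le T$. There is $t'\in(t-T_*,t)$ with $|h(t')|_{5/2}\le\rho_0T_*^{-1/2}$. Apply Lemmas \ref{apriori} and \ref{embed} on $[t',t]$, with $\omega_j=2^{5j/4}$. They give $|h(t)|_{9/4}\le C$. By interpolation,
\begin{equation}\label{interp}
\|h(t)\|_\B\le C|h(t)|_{17/8}\le C|h(t)|_1^{1/10}\le C|h_0|_1^{1/10}\qquad(T_*\le t\le T).
\end{equation}
Choose $\delta_0\le r$ so that the right side is at most $r$ when $\|h_0\|_\B\le\delta_0$. By induction on $n$, every strong solution with datum $h_0$ satisfies \eqref{induct}. Repeated use of Proposition \ref{local} also produces a solution on $[0,\infty)$.

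\subsection{The decay rate}

By \eqref{EED}, $E(h(t))\le e^{-\Lambda t}E(h_0)$. Then \eqref{interp} shows that $\vartheta$ decays exponentially, so $\int\vartheta^\eps dt\le C$. Returning to \eqref{EED}, we obtain
\[
E(h(t))\le Ce^{-2\Lambda t}E(h_0).
\]
This is the stated bound for $|h(t)|_1$. The bound in $\B$ follows from \eqref{interp} for $t\ge T_*$, and from $\|h\|_\B\le C\rho$ for $t\le T_*$. \qed

\section{Proof of Theorem \ref{thm3}: Uniqueness}

Let $h_1,h_2$ be strong solutions that agree at a time $t_0<T$. By continuity, it is enough to show that they agree on some interval $J=[t_0,t_0+\tau]$.

Take $\beta=5/4$, and choose $M\ge4$ so that both solutions take values in $\U_{M/4}$. Given $\rho\le\rho_0$, choose a smooth $\bar h\in\U_{M/2}$ with $\|h_1(t_0)-\bar h\|_\B\le\rho/2$. For small $\tau$, the functions $f_i=h_i-\bar h$ satisfy $\|f_i\|_{X(J)}\le\rho$.

The difference $w=f_1-f_2$ vanishes at $t_0$ and solves
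\[
R(h_1)w_t+\Lop w=\G(f_1)-\G(f_2)+\big(R(h_2)-R(h_1)\big)\partial_tf_2.
\]
By \eqref{keylip} and Lemma \ref{embed}, the last term has $Y$ norm at most $CC_A\rho\|w\|_X$. Proposition \ref{morrey} and \eqref{G1} now give
\[
\|w\|_{X(J)}\le\big(C(1+C_A)\rho+\bar C\tau^\nu\big)\|w\|_{X(J)}.
\]
We choose first $\rho$, then $\bar h$, and finally $\tau$, so that the factor is less than one. Hence $w=0$ on $J$. \qed

\section{Proof of Theorem \ref{thm4}: Homogenization}

Let $R_n$ and $R$ be the operators associated with $A_n^\pm$ and $A^\pm$. All estimates proved under \eqref{ell} alone are uniform in $n$.

\subsection{Compactness}

Take $\beta=5/4$. As in the proof of Theorem \ref{thm1}, cover the compact set $h([0,T])$ by finitely many balls of radius $r/2$ with smooth centers. Let $T_1$ be the minimum of $T$ and the corresponding times $T_*$. Let $\bar h$ be a center within distance $r/2$ of $h(0)$.

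For large $n$ we have $\|h_{0,n}-\bar h\|_\B\le r$. By Proposition \ref{local}, strong solutions $h_n$ exist on $J=[0,T_1]$, and any choice of them satisfies $\|h_n-\bar h\|_{X(J)}\le\rho$.

The sequence $h_{0,n}-\bar h$ converges in $\B$. So there are integers $0<j_1<j_2<\cdots$ such that
\[
\sup_n\sum_{j\ge j_i}2^{j(1+d/2)}|\Delta_j(h_{0,n}-\bar h)|_0\le4^{-i}.
\]
Define a weight by $\omega_j/\omega_{j-1}=2^\beta$ if $j$ is one of the $j_i$, and $\omega_j/\omega_{j-1}=2^{d/2}$ otherwise. Then $h_{0,n}-\bar h$ is bounded in $\B_\omega$. Also $2^{-jd/2}\omega_j\to\infty$, so the embedding $\B_\omega\subset\B$ is compact.

By Lemmas \ref{apriori} and \ref{embed}, $h_n$ is bounded in $C(J;\B_\omega)\cap\EE(J)$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $k$, strongly in $C(J;\B)$ and weakly in $\EE(J)$. The limit satisfies $k(0)=h(0)$ and $\|k-\bar h\|_X\le\rho$.

\subsection{Identification of the limit}

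We first observe that, for fixed $t\in J$ and $W\in H^1$,
\begin{equation}\label{Rconv}
R_n(k(t))W\rightharpoonup R(k(t))W\quad\text{in }H^{1/2}.
\end{equation}
Indeed, the mean-zero solutions of \eqref{neumann} are bounded in $H^1(\Omega_{k(t)}^\pm)$. By \eqref{Hconv}, each weak limit point solves \eqref{neumann} with the coefficients $A^\pm$. Hence the whole sequence converges weakly, and so do the traces.

Now take a smooth mean-zero $W$ and a partition $0=t_0<\dots<t_L=t$ of mesh $\tau$. By \eqref{key} and \eqref{emb}, for $s\in[t_i,t_{i+1}]$,
\[
\big|\big(R_n(h_n(s))-R_n(k(t_i))\big)W\big|_{1/2}\le C\big(\|h_n-k\|_{L^\infty(\TT^d\times J)}+\tau^{1/3}\big)^\eps|W|_1.
\]
The equation for $h_n$ and the symmetry of $R_n$ therefore give
\begin{multline*}
\Big|\sum_i\big\langle R_n(k(t_i))W,\,h_n(t_{i+1})-h_n(t_i)\big\rangle+\int_0^t\langle F(h_n),W\rangle\,ds\Big|\\
\le C\big(\|h_n-k\|_{L^\infty(\TT^d\times J)}+\tau^{1/3}\big)^\eps|W|_1.
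\end{multline*}
In each term of the sum, the first factor converges weakly by \eqref{Rconv}, and the second converges strongly. We let $n\to\infty$. Then we let $\tau\to0$, using \eqref{key} for $R$. The result is
\[
\int_0^t\langle R(k)k_t+F(k),W\rangle\,ds=0\qquad\text{for all }t\in J.
\]
Thus $k$ is a strong solution, and $k=h$ on $J$ by Theorem \ref{thm3}.

It follows that the whole sequence $h_n$ converges to $h$ in $C(J;\B)$. In particular $h_n(T_1)\to h(T_1)$ in $\B$. We can now repeat the argument from time $T_1$, with the same finite cover. After finitely many steps we reach $T$. \qed

\end{document}
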